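\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\wM}{\widetilde M}

\begin{document}

\title{\bf Log-concavity and symplectic flows with smooth symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an $(n-2)$-dimensional torus $T$ act effectively and symplectically on a compact, connected $2n$-manifold. Assuming a commuting symplectic action of a $2$-torus with symplectic orbits, Lin and Pelayo proved that a fixed point makes the action Hamiltonian and that its Duistermaat--Heckman function is log-concave. We study what happens when the additional symmetry is only smooth. We prove that one additional smooth circle implies log-concavity. We also prove that a symplectic circle action with fixed points on a $6$-manifold is Hamiltonian if it extends to a smooth action of a $3$-torus, and we show by an example that a $2$-torus is not enough. In every dimension and every complexity we obtain both conclusions from a sharp condition on the dimensions of the additional orbits.
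\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact, connected symplectic manifold of dimension $2n$, and let a torus $T$ of dimension $k\ge1$ act on it effectively and symplectically. The integer $c=n-k$ is the \emph{complexity} of the action. This paper concerns two properties that the action may have:
\begin{itemize}
\item[(i)] if it has a fixed point, then it is Hamiltonian;
\item[(ii)] if it is Hamiltonian, then its Duistermaat--Heckman function is log-concave.
\end{itemize}
We show that both can be forced by symmetries of the underlying smooth $T$-manifold that need not preserve $\omega$.

Frankel \cite{Fr} proved (i) for K\"ahler actions. McDuff \cite{Mc} proved it in dimension four and found a counterexample in dimension six. Tolman \cite{To} later found a counterexample with isolated fixed points. Lin and Pelayo \cite{LP} showed that (i) and (ii) hold in complexity two if $T$ commutes with an effective symplectic action of a $2$-torus whose orbits are symplectic.

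A \emph{smooth extension of rank $s$} of the $T$-action is an effective smooth action on $M$ of a torus $G\supset T$ of dimension $k+s$ which restricts to the given action. No relation between $G$ and $\omega$ is assumed. In the setting of \cite{LP}, the orbits of the $2$-torus are symplectic and, if $T$ has a fixed point, $\omega$-orthogonal to those of $T$. The two tori therefore generate an extension of rank two with $\dim G\cdot x=\dim T\cdot x+2$ for all $x$. In dimension six only the rank matters.

\begin{theorem}\label{six}
Let a circle act effectively, symplectically and with fixed points on a compact, connected symplectic $6$-manifold. If the action has a smooth extension of rank two, then it is Hamiltonian.
\end{theorem}

The rank cannot be lowered.

\begin{theorem}\label{counter}
There is a compact, connected symplectic $6$-manifold with a semifree, non-Hamiltonian symplectic circle action which has fixed points and has a smooth extension of rank one.
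\end{theorem}

\begin{remark}
Property (i) holds in complexity one by a theorem of Kim \cite{Kim}, recently strengthened by Henigman and Karshon \cite{HK}. They deduce that a non-Hamiltonian symplectic circle action with fixed points on a $6$-manifold never extends to a \emph{symplectic} action of a $2$-torus. Theorem \ref{counter} shows that this fails for smooth extensions, and Theorem \ref{six} is the correct smooth statement.
\end{remark}

\subsection*{Symplectic actions with transversal smooth symmetry}

The next theorem applies in all dimensions and all complexities $c\geq 2$.

\begin{theorem}\label{general}
Suppose that $c\ge2$, that $T$ has a fixed point, and that $G$ is a smooth extension satisfying one of the following conditions:
\begin{itemize}
\item[{\rm(a)}] $\dim G\cdot x\ge\dim T\cdot x+2c-3$ for all $x\in M$;
\item[{\rm(b)}] the rank of the extension is at least $2c-1$.
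\end{itemize}
Then the $T$-action is Hamiltonian, and its Duistermaat--Heckman function is concave on the momentum polytope.
\end{theorem}

For $c=2$, condition (a) asks only for one smooth direction transversal to the $T$-orbits at each point. So Theorem \ref{general} contains both main theorems of \cite{LP}, and it improves log-concavity to concavity. The number $2c-3$ is optimal for every $c$. The number $2c-1$ is optimal for $c\ge3$, even for log-concavity. See Examples \ref{sharpa} and \ref{sharpb}.

\subsection*{Logarithmic concavity of Duistermaat--Heckman densities}

Property (ii) was proved by Graham \cite{Gr} for K\"ahler actions and by Cho and Kim \cite{CK} in complexity one. Karshon \cite{Ka} disproved it in complexity two. Lin \cite{Lin} showed that it holds in complexity two if the reduced spaces have $b^+=1$, and built counterexamples from all symplectic $4$-manifolds with $b^+>1$. We show that any additional smooth symmetry rules out such examples.

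\begin{theorem}\label{log}
If a Hamiltonian action of complexity two has a smooth extension of rank one, then the square root of its Duistermaat--Heckman function is concave on the momentum polytope. In particular, the function is log-concave.
\end{theorem}

Thus a counterexample to (ii) of complexity two is always a maximal torus of $\operatorname{Diff}(M)$.

\subsection*{What remains open}

In complexity two, Theorem \ref{log} determines the rank needed for (ii) in every dimension. For (i), Theorems \ref{six} and \ref{counter} determine it in dimension six. When $n\ge4$ we prove that rank three suffices and that rank one does not. We do not settle rank two in those dimensions, except under condition (a).

\paragraph{Structure of the paper.}
Section \ref{pre} recalls the Duistermaat--Heckman theory that we use. Theorems \ref{general} and \ref{log} are proved in Section \ref{DH}, and Theorem \ref{six} in Section \ref{MC}. Section \ref{ex} contains the proof of Theorem \ref{counter} and the other examples. Section \ref{final} has some closing comments.

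\section{Duistermaat--Heckman theory}\label{pre}

In Sections \ref{pre}--\ref{MC}, the torus $T$ has a fixed point and $G$ is a smooth extension. Their Lie algebras are $\ft\subset\fg$, and we identify their elements with vector fields.

\subsection*{Momentum maps on a covering}

The periods of the closed $\ft^*$-valued $1$-form $\xi\mapsto\iota_\xi\omega$ form a subgroup $\Pi\subset\ft^*$, which is zero exactly when the action is Hamiltonian. If $\Pi\ne0$, we follow \cite{Mc} and replace $\omega$ by a nearby $T$-invariant symplectic form with rational class. Then $\Pi$ is discrete and still nonzero.

Let $\wM\to M$ be the corresponding covering, with deck group $\Pi$. The forms $\iota_\xi\omega$ vanish along $M^T$, which is nonempty and $G$-invariant. So the loops traced by $G$ have zero periods, and the $G$-action lifts to $\wM$. There is a proper, $T$-invariant, $\Pi$-equivariant map
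$$\mu\colon\wM\to\ft^*,\qquad \iota_\xi\omega=d\langle\mu,\xi\rangle .$$
The \emph{Duistermaat--Heckman function} $f$ is the density of $\mu_*(\omega^n/n!)$. It is $\Pi$-periodic, and continuous on the image of $\mu$.

\subsection*{Chambers and walls}

A \emph{chamber} is a component of the set of regular values of $\mu$. On a chamber, the class of the reduced form $\omega_a$ on the orbifold $M_a=\mu^{-1}(a)/T$ is an affine function of $a$, and $f(a)=\int_{M_a}\omega_a^c/c!$ up to normalization \cite{DH}.

Let $K\subset T$ be a circle with generator $\xi$. A component $Y$ of $M^K$ is a \emph{wall manifold} if its generic $T$-orbits have dimension $k-1$. Write $2d$ for its codimension and $w_1,\dots,w_d$ for the weights of $K$ on its normal bundle. The images under $\mu$ of the lifts of the wall manifolds are the \emph{walls}. They separate the chambers.

\begin{theorem}[Guillemin--Lerman--Sternberg \cite{GLS}]\label{GLS}
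Let $a$ be a generic point of a wall of $K$, and let $\langle v,\xi\rangle>0$. Let $g_\pm$ be the polynomials that agree with $f(a+tv)$ for small $\pm t>0$. Then $g_+-g_-$ is a sum, over the walls through $a$, of terms
$$\frac{A_Y}{w_1\cdots w_d}\,t^{d-1}+O(t^d),\qquad A_Y>0 .$$
\end{theorem}

The weights have both signs at the interior walls of a Hamiltonian action. They also have both signs whenever $K$ is not Hamiltonian \cite[Lemma 2]{Mc}. In these cases $d\ge2$, and as Graham \cite{Gr} observed,
\begin{equation}\label{corner}
g_+'(0)\le g_-'(0),\quad\text{with strict inequality if some $Y$ has $d=2$.}
\end{equation}

Suppose that $c=2$ and $b^+(M_a)=1$. Inside a chamber, $f(a+tv)=\frac12([\omega_a]+te)^2$ for some class $e$, and $e^2\,[\omega_a]^2\le(e\cdot[\omega_a])^2$. Hence
\begin{equation}\label{hodge}
\sqrt f\ \text{ is concave on each chamber where } b^+(M_a)=1 .
\end{equation}
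This is the argument of \cite[Theorem 5.1]{Lin}.

\subsection*{Averaging}

Let $\bar\omega$ and $\bar\mu$ be the averages of $\omega$ and $\mu$ over $G$. The form $\bar\omega$ is closed but may be degenerate. We have $\iota_\xi\bar\omega=d\langle\bar\mu,\xi\rangle$, and so
\begin{equation}\label{orth}
\bar\omega(\ft,\fg)=0 .
\end{equation}
Also $\bar\omega=\omega+d\beta$ for a $T$-invariant $1$-form $\beta$ on $M$, and $\langle\bar\mu,\xi\rangle=\langle\mu,\xi\rangle-\beta(\xi)$. Indeed, the two sides have the same differential and agree at a $T$-fixed point. In particular $\bar\mu$ is proper.

We will use the following integration by parts. Let $\sigma$ be a closed invariant $2$-form on $\wM$ with a proper invariant momentum map $\nu$. Let $\xi_1,\dots,\xi_k$ be a basis of $\ft$, and let $\varphi\in C_c^\infty(\ft^*)$. Near $\nu^{-1}(\operatorname{supp}\varphi)$, let $\theta$ be a $T$-invariant $1$-form and $\gamma$ a closed $T$-basic form of degree $2n-2m$. Then
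\begin{equation}\label{parts}
\int\sum_j(\partial_j\varphi)(\nu)\,\theta(\xi_j)\,\gamma\wedge\frac{\sigma^m}{m!}
=\int\varphi(\nu)\,d\theta\wedge\gamma\wedge\frac{\sigma^{m-1}}{(m-1)!}.
\end{equation}
To see this, apply Stokes' theorem to $\varphi(\nu)\,\theta\wedge\gamma\wedge\sigma^{m-1}$ and use $\iota_{\xi_j}(\theta\wedge\gamma\wedge\sigma^m)=0$.

Take $\sigma=\omega+u\,d\beta$, $\theta=\beta$ and $\gamma=1$. Then (\ref{parts}) says that $\int\varphi(\nu)\sigma^n$ does not depend on $u$. This gives the known invariance of the Duistermaat--Heckman measure (compare \cite{KT}):
\begin{equation}\label{average}
\int_{\ft^*}\varphi f=\int_{\wM}\varphi(\bar\mu)\,\frac{\bar\omega^n}{n!}.
\end{equation}

\section{Proofs of Theorems \ref{general} and \ref{log}}\label{DH}

\subsection*{Transversal orbits}

In the next two lemmas we assume (a) or (b), and $s$ is the rank of the extension.

\begin{lemma}\label{affine}
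The function $f$ is affine on each chamber.
\end{lemma}

\begin{proof}
Let $x$ be a regular point of $\bar\mu$. Then $T$ acts locally freely at $x$. We claim that $o=\dim G\cdot x$ is at least $k+2c-3$. Under (a) this is assumed. Under (b), the stabilizer $G_x$ acts faithfully on $T_xM$, and trivially on $\fg\cdot x$ and on $T_xM/\ker d\bar\mu_x$. So it acts faithfully on a space of dimension $2n-o-k$. Therefore $2(k+s-o)\le2n-o-k$, which gives $o\ge k+2c-2$.

There are finitely many isotropy algebras. Hence a generic subtorus $G'\supset T$ of dimension $k+2c-3$ acts locally freely at all regular points of $\bar\mu$. Fix $v\in\ft^*$. Over these points choose a component $\theta$ of a $G'$-connection with $\theta(\xi)=\langle v,\xi\rangle$ for $\xi\in\ft$. Then $d\theta$ is $G'$-basic. If $\varphi$ is supported in the regular values of $\bar\mu$, then (\ref{average}) and two applications of (\ref{parts}) give
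$$\int(\partial_v^2\varphi)\,f=\int\varphi(\bar\mu)\,(d\theta)^2\wedge\frac{\bar\omega^{n-2}}{(n-2)!}.$$
Contracting $(d\theta)^2\wedge\bar\omega^{n-2}$ with $\xi_1,\dots,\xi_k$ gives a multiple of
$$d\bar\mu_1\wedge\dots\wedge d\bar\mu_k\wedge(d\theta)^2 .$$
This form is $G'$-horizontal of degree $k+4$, and the $G'$-orbits have codimension $k+3$. So it vanishes, and so does the integrand. Thus the Hessian of $f$ vanishes on a dense open set. Since $f$ is a polynomial on each chamber, the lemma follows.
\end{proof}

\begin{lemma}\label{codim}
Every wall manifold $Y$ has $d\le2$.
\end{lemma}

\begin{proof}
The manifold $Y$ is compact and $G$-invariant, and $[\bar\omega]=[\omega]$. So $\bar\omega|_Y$ is nondegenerate at some point $y$ of a principal $G$-orbit of $Y$. By (\ref{orth}),
$$2k+2c-2d=\dim Y\ge(k-1)+\dim G\cdot y .$$
Under (a) we have $\dim G\cdot y\ge k+2c-4$, so $2d\le5$. Under (b), the group $G_y$ fixes $Y$ and hence acts faithfully on the normal space at $y$. So $\dim G\cdot y\ge k+s-d$, and $d\le2c+1-s\le2$.
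\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We play concavity against periodicity, as in \cite{CHS,LP}. Suppose that $0\neq v\in\Pi$. Choose a basis $\alpha_1,\dots,\alpha_k$ of $\ft^*$ among the weights at a fixed point, numbered so that $v$ is not in the span of $\alpha_2,\dots,\alpha_k$. The circle on which $\alpha_2,\dots,\alpha_k$ vanish has a wall manifold through this fixed point, and its walls are transversal to $v$.

Take a line in the direction $v$ through a generic point of one of these walls. Every wall that it meets is transversal to $v$, and so belongs to a non-Hamiltonian circle. By Lemmas \ref{affine} and \ref{codim} and by (\ref{corner}), $f$ is piecewise affine along the line, and its slope drops strictly at each wall. This is impossible for a periodic function. So $\Pi=0$ and the action is Hamiltonian.

Lemma \ref{affine} and (\ref{corner}) now show that $f$ is concave along generic lines in the momentum polytope. By continuity it is concave.
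\end{proof}

\subsection*{The fiber over a vertex}

We need the following consequence of Seiberg--Witten theory.

\begin{theorem}[Baldridge \cite{Ba}, Chen {\cite[Theorem 1.3]{Ch1}}]\label{BC}
Let $F$ be a closed symplectic $4$-manifold with $b^+>1$. The principal orbits of any nontrivial smooth circle action on $F$ have infinite order in $\pi_1(F)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{log}]
Let $F$ be the fiber of $\mu$ over a vertex of the momentum polytope. It is a component of $M^T$ of dimension at most four, and it is the minimum set of the Hamiltonian of a circle in $T$.

The inclusion $F\subset M$ induces an isomorphism of fundamental groups \cite{Li1}. (Only critical manifolds of index two can change $\pi_1$ of a sublevel set. The circle that they kill already bounds a disc in a gradient sphere.) Each regular reduced space $M_a$ has the same fundamental group \cite{Li2}. The spaces $M$, $M_a$ and $F$ also have the same arithmetic genus \cite{MS}. The arithmetic genus of an almost complex $4$-orbifold is $(1-b_1+b^+)/2$. Therefore $b^+(M_a)=1$ if $\dim F\le2$, and $b^+(M_a)=b^+(F)$ if $\dim F=4$.

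If $b^+(M_a)=1$, the theorem follows from (\ref{hodge}) and (\ref{corner}).

Otherwise $\dim F=4$ and $b^+(F)>1$. Write $G=T\times S$, where $S$ is a circle. The group $G$ preserves $F$. It cannot fix $F$ pointwise, since a $(k+1)$-torus does not act faithfully on the normal space $\R^{2k}$. By Theorem \ref{BC}, the loops traced by $S$ have infinite order in $\pi_1(F)=\pi_1(M)$. The loops traced by $T$ are contractible. So every circle in $G$ that has a fixed point lies in $T$. This means that $\fg_x\subset\ft$ for all $x$, which is condition (a). By Theorem \ref{general}, $f$ is concave, and hence so is $\sqrt f$.
\end{proof}

\section{Proof of Theorem \ref{six}}\label{MC}

Now $n=3$, $T$ is a circle, and $R=G/T$ is a $2$-torus with Lie algebra $\fr$. We suppose that the action is not Hamiltonian, and scale $\omega$ so that $\Pi=\Z$. The normal weights of each fixed component have both signs. So the fixed components are points or surfaces, and the levels of $\mu\colon\wM\to\R$ are connected.

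The torus $R$ acts on $\wM/T$, but it need not preserve the reduced spaces $M_t$. We will show that it still forces the spheres along which $M_t$ changes to span a negative definite space. This will contradict periodicity. Homology is taken modulo torsion, and cohomology has rational or real coefficients.

\subsection*{Seiberg--Witten ingredients}

Let $\cB=-\cB$ be a finite nonempty set of characteristic vectors in a unimodular lattice. Call a nonzero vector $D$ \emph{spherical} if every $L\in\cB$ satisfies
$$L\cdot D+D^2\le0,\qquad\text{and}\qquad L+2D\in\cB\ \text{ when equality holds.}$$

Our example is the set of basic classes of a closed symplectic $4$-manifold $X$ with $b^+>1$. It is nonempty, and all its elements have the same square \cite{Ta1,Ta2}. Suppose that $D\ne0$ is represented by a smoothly embedded sphere. Fintushel and Stern \cite{FS} proved that $L+2D$ is basic whenever $L$ is basic, $L\cdot D\ge0$ and $L\cdot D+D^2\ge0$. It follows that $D$ is spherical. By their blow-up formula, the basic classes of $X\#\overline{\CP}{}^2$ are the classes $L\pm E$, where $E$ is the exceptional class. So all of this persists under smooth blowing up and down.

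Classes $D_1,\dots,D_\ell$ form a \emph{chain} if $|D_i\cdot D_{i+1}|=1$ and all other products $D_i\cdot D_j$ with $i\ne j$ vanish. They form a \emph{cycle} if $\ell\ge3$ and the same holds with indices modulo $\ell$.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[{\rm(1)}] Spherical classes have negative square.
\item[{\rm(2)}] If $E$ is spherical and $E^2=-1$, then $\cB=\cB_0\pm E$ with $\cB_0\subset E^\perp$. If also $D$ is spherical and $|D\cdot E|\le1$, then the projection of $D$ to $E^\perp$ is zero or spherical for $\cB_0$.
\item[{\rm(3)}] Two spherical classes of square $-1$ are orthogonal or equal up to sign.
\item[{\rm(4)}] A chain of spherical classes spans a negative definite space. So does a cycle of spherical classes whose Gram matrix has corank at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $D^2\le-|L\cdot D|$. If $D^2=0$, then $\cB$ contains $L+2mD$ for all $m\ge0$, which is impossible.

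(2) The number $L\cdot E$ is odd, so it is $\pm1$. The definition then says that $\cB$ is invariant under reflection in $E$. Write $D=D_0+mE$. Given $L_0\in\cB_0$, choose the sign in $L=L_0\pm E$ so that $L\cdot D=L_0\cdot D_0+|m|$. Since $|m|=m^2$, we get $L\cdot D+D^2=L_0\cdot D_0+D_0^2$, and the claim follows.

(3) If $E'$ is a second such class, both numbers $(L_0\pm E)\cdot E'$ belong to $\{1,-1\}$. So $|E\cdot E'|\le1$. If $|E\cdot E'|=1$, the projection of $E'$ to $E^\perp$ has square zero, and it vanishes by (1) and (2).

(4) We use induction on $\ell$. A chain with all squares at most $-2$ has negative definite Gram matrix. A cycle with all squares at most $-2$ therefore has corank at most one, which is excluded. So suppose that some member $E$ has square $-1$.

In a cycle of length three the Gram matrix has rank one. All three squares are then $-1$, and all members are $\pm E$ by (3). In the remaining cases, the projections of the other members to $E^\perp$ form a chain, or a cycle of the same corank, of length $\ell-1$. They are spherical by (2), unless $\ell=2$ and the only projection is zero. The induction hypothesis completes the proof.
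\end{proof}

\subsection*{Resolving the reduced spaces}

Let $Z\subset\wM$ be the union of the isolated fixed points and of the two-dimensional components of the sets $\wM^{\Z_m}$, $m\ge2$, on which $T$ acts nontrivially. Each of these surfaces is a sphere joining two isolated fixed points, or a noncompact cylinder. In both cases its $G$-orbits are $T$-orbits.

\begin{lemma}\label{normal}
After conjugating $G$ by a $T$-equivariant diffeomorphism of $M$, we may assume that $G$ acts as the diagonal torus in a Darboux chart at each isolated fixed point, and that $\mu$ is $G$-invariant near $Z$.
\end{lemma}

\begin{proof}
At an isolated fixed point $p$, the centralizer of $T$ in $GL(T_pM)$ is a product of complex general linear groups. It is connected, and its maximal tori are conjugate. The first assertion follows by linearizing $G$ and extending an equivariant isotopy.

Now $\bar\mu-\mu$ vanishes near the isolated fixed points and on $Z$. Its differential vanishes at the other points of $Z$, because their stabilizers fix no normal vector. Let $\chi$ be an invariant cutoff function, equal to $1$ near $Z$ and supported in a thin neighborhood of $Z$. The functions $\mu+u\chi(\bar\mu-\mu)$, $0\le u\le1$, then have no new critical points, and they agree near the old ones. So they are related by a periodic $T$-equivariant isotopy which is the identity near the fixed points.
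\end{proof}

Near $Z$ the torus $R$ now acts on each reduced space. Along the surfaces in $Z$, the reduced spaces form locally trivial families modelled on affine toric surfaces. Near an isolated fixed point they are modelled on an affine toric surface $U$ on one side of the critical level, and on a weighted blow-up $U'$ of $U$ on the other. There $\wM/T$ is the mapping cylinder of $U'\to U$, glued to the product of $U$ with an interval.

We modify $\wM/T$ near $Z/T$, periodically and $R$-equivariantly, by replacing these toric surfaces with their minimal resolutions. The resolution of $U'$ arises from that of $U$ by finitely many toric blow-ups. We replace the mapping cylinder by the succession of the mapping cylinders of these blow-ups, placed at distinct levels very close to the critical one. Call the result $Q$. It is an $R$-space with a proper height function $t\colon Q\to\R$. It is a topological manifold except at the \emph{cone points}, where the blow-ups occur. The link of a cone point is $\CP^2$ with the standard action of $R$.

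The level sets $X_t$ that contain no cone point are smooth closed $4$-manifolds, which we call \emph{slices}. Indeed, away from $Z$ the singularities of $M_t$ are orbifold curves, and along these $z^m$ is a smooth normal coordinate. Near a fixed surface with weights $a$ and $-b$, the invariant $z^bw^a$ identifies all nearby reduced spaces with a disc bundle over the surface. So the slices change only at the cone points, by a smooth blow-up or blow-down.

Outside small neighborhoods of the critical values, $X_t$ is the minimal resolution of $M_t$. Its diffeomorphism type depends only on the oriented orbifold $M_t$, and it is symplectic by Chen \cite[Theorem 1.5 and Remark 1.6]{Ch2}.

To a fixed component $F$ we attach a curve $C_F$. If $F$ is a surface, $C_F$ is its image. If $F$ is a point, $C_F$ is the exceptional curve of $U'\to U$. By the local models (see \cite{GS,Go}), the class $[\omega_t]$ is continuous across the level of $F$, and $F$ changes its derivative by
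\begin{equation}\label{jump}
-b_F[C_F],\qquad b_F>0 .
\end{equation}
Here the two sides are compared on the blow-up. If $F$ is a surface, $C_F$ has positive area at the critical level. If $F$ is a point, the area of $C_F$ is zero at that level and positive on one side of it.

The torus $G$ cannot fix a surface pointwise, since it does not act faithfully on $\R^4$. So each fixed surface is a sphere, or a torus on which $R$ has no fixed point.

All slices have the same $b^+$. Suppose first that $b^+=1$; this case is treated as in \cite{CHS}. By (\ref{hodge}) and (\ref{corner}), the periodic function $\sqrt f$ is concave, hence constant, and there are no fixed surfaces. The derivative $e$ of $[\omega_t]$ satisfies $e^2=e\cdot[\omega_t]=0$, so $e=0$ on every chamber. But the area of an exceptional curve is not constant. So there are no fixed points at all, a contradiction.

From now on $b^+>1$. We may also assume that $\Gamma=Q^R$ is nonempty, since otherwise Theorem \ref{general}(a) applies.

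\subsection*{Exceptional classes}

Each cone point creates or destroys a spherical class of square $-1$. By Lemma \ref{lattice}(3), a created class is orthogonal to every class destroyed later, until it is destroyed itself. It must eventually be destroyed. Otherwise its translates would give arbitrarily many orthogonal classes in slices with bounded $b_2$. The same holds with $t$ reversed.

So the cone points come in pairs $p_j,q_j$, between which a class $E_j$ exists. Let $r$ be the number of pairs per period. There are orthogonal splittings
$$H_2(X_t)=\Lambda\oplus\bigoplus_{j:\ t(p_j)<t<t(q_j)}\Z E_j ,$$
where the lattice $\Lambda$, and the set $\cB_0\subset\Lambda$ obtained from the basic classes by Lemma \ref{lattice}(2), do not depend on $t$.

Let $Q^\circ$ be the complement of the cone points in $Q$. By the Mayer--Vietoris sequence,
$$H_1(Q^\circ)=H_1(X_t),\qquad H_2(Q^\circ)=\Lambda\oplus\bigoplus_j\Z E_j,\qquad H_2(Q)=\Lambda .$$
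We give $H_2(Q^\circ)$ the orthogonal sum of the intersection forms, and use this form to regard its elements as classes in $H^2(Q^\circ)$. Then $E_j$ restricts to a generator on the links of $p_j$ and $q_j$, and to zero on all other links.

\subsection*{The orbit space}

By the slice theorem, $P=Q/R\cong\wM/G$ is an oriented topological $3$-manifold with boundary. The set $\Gamma$ is a graph in $\partial P$. It is trivalent at the cone points and is a $1$-manifold elsewhere. The closures of the components of $\partial P\setminus\Gamma$ are the \emph{faces}. The preimage in $Q^\circ$ of a face $N$ is a submanifold of codimension two, fixed by a circle with primitive generator $v_N\in\fr$. Let $\tau_N\in H^2_R(Q^\circ)$ be its Thom class. The two faces along an edge have linearly independent generators, and in particular they are distinct.

A class $\eta\in H^2_R(Q^\circ)$ restricts to a locally constant function $\Gamma\cap Q^\circ\to\fr^*$, which we also call $\eta$. Localization gives the following facts.
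\begin{itemize}
\item[(L1)] If $R$ rotates an invariant sphere $C$ with weight $w_C$, then the values of $\eta$ at the poles differ by $\pm\eta(C)\,w_C$. If $C$ is an invariant torus without fixed points, then $\eta(C)=0$.
\item[(L2)] The three values of $\eta$ near a cone point coincide if $\eta$ restricts to zero in $H^2$ of the link. If it restricts to a generator, they are the vertices of a triangle whose sides are primitive weights.
\item[(L3)] The number $\langle\eta,v_N\rangle$ is constant along $\partial N$. For $\eta=\tau_{N'}$ it is $1$ if $N'=N$, and $0$ otherwise.
\end{itemize}
We also use two facts from the Serre spectral sequence of a connected $R$-space $W$. The kernel of $H^2_R(W)\to H^2(W)$ consists of the constants, that is, the classes coming from $H^2(BR)$. The obstruction to lifting a class in $H^2(W)$ lies in $H^1(W)\otimes H^2(BR)$.

The next lemma is an analogue, for infinite cyclic coverings, of the acyclicity of faces proved by Masuda and Panov \cite{MP} for torus manifolds without odd cohomology.

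\begin{lemma}\label{faces}
Every face meeting $\Gamma$ is a compact disc or a strip $[0,1]\times\R$, and there are finitely many strips. Every component of $\Gamma$ is unbounded above and below. A component of $\partial P$ which meets $\Gamma$ is a cylinder. In it, either there is no strip and $\Gamma$ is connected, or strips and components of $\Gamma$ alternate in cyclic order.
\end{lemma}

\begin{proof}
The Thom classes of the compact faces are linearly independent in $H^2(Q^\circ)$. Indeed, a vanishing finite combination is equivariantly a constant. The constant is zero, as one sees at distant points of $\Gamma$. Restricting to a point of each face then shows that all coefficients vanish.

Each of these classes vanishes on distant slices, so it is a finite combination of the $E_j$. It follows that each compact face contains a cone point, and hence has Euler characteristic at most $1$. Comparing ranks over the group ring $\Q[\Pi]$, we also see that the number $r'$ of compact faces per period is at most $r$.

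Let $P_0=P/\Pi$. The space $H_1(P;\Q)$ is a quotient of $H_1(Q^\circ;\Q)$, so it is finite dimensional. The homology of $P$ thus has rank zero over $\Q[\Pi]$ in degrees $0$, $1$ and $3$. Hence $\chi(P_0)\ge0$. The graph $\Gamma/\Pi$ has Euler characteristic $-r$. A face of $P_0$ with noncompact lifts has $b_1>0$, and hence $\chi\le0$. Summing over the faces of $P_0$, we get
$$0\le2\chi(P_0)=\chi(\partial P_0)=\sum_N\chi(N)-r\le r'-r\le0 .$$
So equality holds throughout. The compact faces of $P$ are discs, and the other faces cover annuli or tori.

A compact component of $\Gamma$ could border only discs, so it would lie in a compact component $A$ of $\partial P$. For $0\ne a\in\fr^*$, the class $\sum_{N\subset A}\langle a,v_N\rangle\tau_N$ has the constant value $a$ on $\Gamma\cap A$. By (L2) it vanishes on all links. As it is a combination of the $E_j$, it vanishes in $H^2(Q^\circ)$, contradicting independence. So neither $\Gamma$ nor $\partial P$ has a compact component. Every component of $\Gamma$ is therefore preserved by a nontrivial translation.

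The components of $\partial P_0$ now have $\chi\le0$, with sum zero, so they are tori. The cores of the annular faces in one of them are disjoint essential circles. They cut it into annuli, in which all remaining faces are discs. Lifting to $P$ gives the last assertion.
\end{proof}

\subsection*{Intersection numbers}

\begin{lemma}\label{one}
Each $E_j$ lifts to a class $\eta_j\in H^2_R(Q^\circ)$, and $|E_j\cdot C|\le1$ for every invariant sphere $C\subset Q^\circ$. If $\Gamma$ is disconnected, we can choose $\eta_j$ so that its function on $\Gamma$ vanishes outside a compact subset of the component containing $p_j$.
\end{lemma}

\begin{proof}
The height varies by a bounded amount on each $R$-orbit. So $E_j$ vanishes on connected invariant sets $W_\pm\subset Q^\circ$ that contain all sufficiently high, respectively low, slices. The map $H^1(Q^\circ)\to H^1(W_+)$ is injective, so $E_j$ lifts. On $W_\pm$ the lift $\eta_j$ is a constant $a_\pm$. By (L2), the function $\eta_j$ is locally constant on $\Gamma\setminus\{p_j,q_j\}$, and it takes three distinct values near each of $p_j$ and $q_j$.

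Leave $p_j$ along an edge with value $a$, and follow the boundary of one of the two adjacent faces. The value stays equal to $a$, so we cannot return to $p_j$ before meeting $q_j$. Either we reach $q_j$ with the value $a$, or the face is a strip and $a\in\{a_+,a_-\}$. The same holds with $p_j$ and $q_j$ exchanged. Since there are three values, $p_j$ and $q_j$ lie in the same component of $\Gamma$.

If $\Gamma$ is connected, there is at most one strip, so we can always choose the face to be a disc. The values near $p_j$ and near $q_j$ are then the same.

If $\Gamma$ is disconnected, a second component shows that $a_+=a_-$, and we subtract this constant. Then $\eta_j$ has the required support. The nonzero values near $p_j$ and near $q_j$ are the same. Each point has three values, so again all the values are the same.

In both cases, every value of $\eta_j$ on the component of $p_j$ occurs near $p_j$ or $q_j$, and the other components give no further value. So $\eta_j$ takes its values in the vertices of one triangle with primitive sides. By (L1), $|E_j\cdot C|\le1$.
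\end{proof}

For a strip $N$, write
$$\tau_N=D_N+\sum_jn_jE_j\quad\text{in }H^2(Q^\circ),\qquad D_N\in\Lambda .$$
The sum may be infinite, and $n_j=0$ unless $p_j\in N$. The preimage of $N$ in $Q$ has the rational homology of $S^2\times\R$. Its second homology is generated by the invariant sphere $C_N$ over an arc that crosses the strip. A slice separates the two ends of this preimage, so it meets the preimage in a cycle homologous to $\pm C_N$. Thus the $\Lambda$-component of $C_N$ is $\pm D_N$.

Any invariant sphere in $Q^\circ$ lies over an arc in a face, with endpoints on $\Gamma$. Unless the arc crosses a strip, the sphere is null-homologous in $Q$. Hence
\begin{equation}\label{spheres}
\text{the $\Lambda$-component of an invariant sphere is $0$ or $\pm D_N$ for a strip $N$.}
\end{equation}

\begin{lemma}\label{cycle}
Classes $D_N$ from different components of $\partial P$ are orthogonal. Let $N_1,\dots,N_\ell$ be the strips of one component, in cyclic order, and put $D_i=D_{N_i}$. If $\ell\le2$, the Gram matrix of the $D_i$ is zero. If $\ell\ge3$, they form a cycle whose Gram matrix has corank at least two.
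\end{lemma}

\begin{proof}
Normalize $\eta_j$ to vanish at large negative heights if $t(p_j)>0$, and at large positive heights otherwise. Then $\delta_N=\tau_N-\sum n_j\eta_j$ is a locally finite sum of functions on $\Gamma\cap Q^\circ$. By (L2), it is constant on each component of $\Gamma$. By (L1), its values on the two sides of a strip $N'$ differ by
\begin{equation}\label{side}
\pm(D_N\cdot D_{N'})\,w_{C_{N'}} .
\end{equation}
If $\ell=1$, this gives $D_1^2=0$. That covers the case where $\Gamma$ is connected, so suppose it is not.

By Lemma \ref{one}, the functions $\eta_j$ have compact support, and $\delta_N$ vanishes on the components of $\Gamma$ that do not border $N$. With (\ref{side}) this gives the orthogonality of different components of $\partial P$, and of nonconsecutive strips. By (L3), $\langle\eta_j,v_{N'}\rangle=0$ along every strip $N'$. So $\langle\delta_N,v_{N'}\rangle$, evaluated along $N'$, is $1$ for $N'=N$ and $0$ otherwise.

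Let $\ell\ge2$. On the component of $\Gamma$ between $N_i$ and $N_{i+1}$, the values of $\delta_{N_i},\delta_{N_{i+1}}$ are thus the basis dual to $v_{N_i},v_{N_{i+1}}$. For $a\in\fr^*$, the function $\sum_i\langle a,v_{N_i}\rangle\delta_{N_i}$ therefore equals $a$ on all components of $\Gamma$ in the cylinder. By (\ref{side}), the vector $(\langle a,v_{N_i}\rangle)_i$ lies in the kernel of the Gram matrix. So the corank is at least two.

If $\ell\ge3$, then $\delta_{N_{i+1}}$ vanishes on one side of $N_i$ and pairs to $1$ with $v_{N_{i+1}}$ on the other. So the integer $D_i\cdot D_{i+1}$ divides $1$.
\end{proof}

\subsection*{Periodicity: concluding the proof of Theorem \ref{six}}

{\bf Step 1.} Let $V\subset H_2(Q^\circ;\R)$ be the span of all the $E_j$ and of those $D_N$ that are spherical for $\cB_0$. It is preserved by the deck group. By Lemma \ref{cycle}, the spherical $D_N$ fall into mutually orthogonal chains and cycles, and the cycles have corank at least two. By Lemma \ref{lattice}(4), $V$ is negative definite.

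Let $C$ be an $R$-invariant sphere smoothly embedded in a slice. By Lemmas \ref{one} and \ref{lattice}(2), its $\Lambda$-component is zero or spherical. By (\ref{spheres}), $C\in V$. This applies to the fixed spheres of $T$. It also applies to the toric curves in the resolution of $U'$, and the pullback of the exceptional curve of $U'$ is a combination of these. So $[C_F]\in V$ whenever $F$ is a point or a sphere. If $F$ is a torus, then (L1) shows that $C_F$ is orthogonal to every $E_j$ and every $D_N$, and hence to $V$.

\medskip\noindent
{\bf Step 2.} \emph{All fixed components are tori.} Pulling back to the resolutions, we regard $[\omega_t]$ as a continuous, piecewise affine path in $H_2(Q^\circ;\R)$. Let $u(t)$ be its orthogonal projection to $V$. The function $u\cdot u'$ is periodic. By (\ref{jump}) and Step 1,
$$0=\int_0^1(u')^2\,dt-\sum_Fb_F\,[\omega_{\mu(F)}]\cdot C_F ,$$
where $F$ runs over the isolated fixed points and the fixed spheres in one period. The integral is at most zero, because $V$ is negative definite. Each term of the sum is nonnegative, and it is positive for a sphere. So there are no fixed spheres, and $u'=0$. If $F$ were an isolated fixed point, the area $u\cdot C_F$ of its exceptional curve would be constant, which it is not.

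\medskip\noindent
{\bf Step 3.} Now $Q$ has no cone points, and every face meeting $\Gamma$ is a strip. Let $e$ be the derivative of $[\omega_t]$ on a chamber. We claim that $e^2=0$.

By Step 1, the function $[\omega_t]\cdot D_N$ is affine on all of $\R$. It is bounded, because the deck group permutes the finitely many strips. Hence $e\cdot D_N=0$.

Choose a class in $H^2(BG)$ that restricts to the generator of $H^2(BT)$. On the complement $Q'\subset Q$ of the fixed tori it defines a class $x\in H^2_R(Q')$. By the Duistermaat--Heckman theorem, $x$ restricts on the slices of our chamber to a nonzero multiple of $e$, and we rescale $x$ so that it restricts to $e$. A fixed torus that meets a strip $N$ lies over a circle in its interior. Such circles do not separate the two boundary lines. So $\langle x,v_N\rangle$ has the same value $s_N$ on both lines, and $x-\sum_Ns_N\tau_N$ vanishes on $\Gamma$.

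The functions $\bar\mu$ and $\mu$ agree on the fixed set and near $Z$. So for generic $t$, the level set $\bar\mu=t$ defines a closed, oriented, $R$-invariant $4$-orbifold in $Q'$ which is homologous in $Q'$ to $X_t$. By localization, the integral of $x\cdot(x-\sum s_N\tau_N)$ over it is zero. Therefore
$$e^2=\sum_Ns_N\,e\cdot D_N=0 .$$
Thus $f$ is piecewise affine. By (\ref{corner}), its slope drops strictly at each fixed torus. This contradicts periodicity, and Theorem \ref{six} is proved. \qed

\section{Examples and sharpness of the main results}\label{ex}

\subsection*{Proof of Theorem \ref{counter}}

As in McDuff's example \cite{Mc}, the reduced spaces will all be diffeomorphic, and there will be four fixed surfaces. We use Gompf's device \cite{Gom} of perturbing a Lagrangian surface to a symplectic one with either orientation. The smooth symmetry comes from the $s$-cobordism theorem; compare \cite{HPT} for other non-symplectic circle actions on symplectic manifolds.

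\medskip\noindent
{\bf Step 1.} \emph{Two $4$-manifolds.} Take a K3 surface that doubly covers $\CP^2$, with the real part of a holomorphic $2$-form as symplectic form. The preimage $\Sigma$ of a generic line is a Lagrangian surface of genus two with $\Sigma^2=2$. Blow up a small ball disjoint from $\Sigma$, and call the result $(B,\omega_0)$.

Let the circle rotate the fibers of the Hirzebruch surface $\mathbb F_2\cong S^2\times S^2$. It fixes a sphere $C$ with $C^2=2$, and a second sphere disjoint from $C$. Take equivariant connected sums, at points of the second sphere, with projective planes in which the circle fixes a line. This gives a circle action on
$$B'=\mathbb F_2\,\#\,2\CP^2\,\#\,19\overline{\CP}{}^2$$
which fixes $C$ and also has isolated fixed points.

All vectors of square $2$ in the K3 lattice are equivalent. So both $[\Sigma]$ and $[C]$ are the sum of the standard generators of a hyperbolic summand. In both manifolds the complement of this summand is odd and unimodular of signature $(2,19)$. Hence there is an isometry $H_2(B)\to H_2(B')$ taking $[\Sigma]$ to $[C]$.

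By Wall's theorems, $B$ and $B'$ are $h$-cobordant \cite{W1}, and every automorphism of the intersection form of $B'$ is induced by a diffeomorphism \cite{W2}. So our isometry is induced by an $h$-cobordism. Its product with $S^1$ is trivial by the $s$-cobordism theorem. We obtain a diffeomorphism
$$h\colon B\times\R\to B'\times\R$$
that commutes with the unit translation and takes $[\Sigma]$ to $[C]$.

\medskip\noindent
{\bf Step 2.} \emph{A circle action on $B\times S^1$.} Add two small handles to $C\times\{0\}$ inside $C\times\R$, and call the resulting surface $\Sigma'$. The embedded surfaces $h(\Sigma\times\{0\})$ and $\Sigma'$ have the same genus and the same homology class. Since $B'\times\R$ is simply connected, they are homotopic. Homotopic embeddings of a closed connected surface in a simply connected $5$-manifold are isotopic, by Haefliger \cite{Ha}. So a diffeomorphism $g$ takes the first surface to the second, where $g$ is supported in $B'\times(-m,m)$ for some integer $m$. We take $m$ large enough that this set contains both surfaces.

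Compose $h$ with all the translates of $g$ by multiples of $2m$, and divide by $8m\Z$. We get a diffeomorphism $B\times S^1\to B'\times S^1$ which takes four equally spaced copies of $\Sigma$ into $C\times S^1$. Pull back the circle action from $B'$. The resulting nontrivial action on $B\times S^1$ fixes the four copies of $\Sigma$ pointwise. It also fixes a loop that is disjoint from them and generates $\pi_1(B\times S^1)$.

\medskip\noindent
{\bf Step 3.} \emph{The symplectic manifold.} Let $\cL\to B$ be the Hermitian line bundle dual to $\Sigma$. Let $\zeta$ be a section which vanishes only on $\Sigma$ and is the tautological section in a tubular neighborhood of $\Sigma$. Choose a unitary connection whose Chern form $\lambda$ is a positive area form on $\Sigma$. For small $\delta>0$, the forms $\omega_0+u\lambda$ with $|u|\le\delta$ are symplectic. For $u\ne0$ they make $\Sigma$ symplectic, with the orientation given by the sign of $u$.

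Let $u(t)$ have period $8\delta$, take the values $-\delta,\delta,\delta,-\delta$ at $t=0,2\delta,4\delta,6\delta$, and be affine in between. Over an interval where its slope is $i\in\{0,\pm1\}$, take the unit circle bundle of $\cL^{-i}$. Its connection form $\theta$ satisfies $d\theta=i\lambda$. The product of this bundle with the interval carries the invariant symplectic form
\begin{equation}\label{free}
\omega_0+u(t)\lambda+dt\wedge\theta .
\end{equation}

We join these pieces at a corner $t_0$, where the slope changes from $i_-$ to $i_+$. Put $\sigma=\omega_0+u(t_0)\lambda$, $\cL_1=\cL^{-i_+}$ and $\cL_2=\cL^{i_-}$. At each of the four corners, $i_--i_+$ is the sign of $u(t_0)$. So $\cL_1\otimes\cL_2$ has a section $\zeta_0$, equal to $\zeta$ or $\bar\zeta$, which cuts out $\Sigma$ with its $\sigma$-orientation. Choose a $\sigma$-compatible almost complex structure on $B$ for which the derivative of $\zeta_0$ is complex linear along $\Sigma$. Then $|\bar\partial\zeta_0|\le A|\zeta_0|$ for a constant $A$.

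On the total space of $\cL_1\oplus\cL_2$ put $r_j=\pi|z_j|^2$ and
$$\Omega=\sigma+d(r_1\theta_1+r_2\theta_2),\qquad t=t_0+r_1-r_2 ,$$
where the $\theta_j$ are the connection forms. The circle $T$ acts with weights $(1,-1)$, and $\iota_\xi\Omega=-dt$. The connections define an almost complex structure $J$. Fix $\varepsilon<\delta$ so small that $\Omega$ tames $J$ where $r_1+r_2\le2\varepsilon$. Let $\chi(t)$ be a cutoff function equal to $1$ for $|t-t_0|\le\varepsilon/3$ and to $0$ for $|t-t_0|\ge2\varepsilon/3$. For small $\kappa>0$ let
$$W=\{\,|t-t_0|<\varepsilon,\ \ \Psi=0\,\},\qquad \Psi=z_1z_2-\kappa\chi(t)\zeta_0 .$$
Then $r_1+r_2\le2\varepsilon$ on $W$.

We claim that $W$ is a symplectic submanifold. Where $|t-t_0|\ge\varepsilon/3$, the quantity $|\partial\Psi|$ is bounded below and $\bar\partial\Psi=O(\kappa)$. At the other points of $W$,
$$|\partial\Psi|^2=|z_1|^2+|z_2|^2+\kappa^2|\partial\zeta_0|^2\ge2\kappa|\zeta_0|+\kappa^2|\partial\zeta_0|^2>0,\qquad|\bar\partial\Psi|\le A\kappa|\zeta_0| .$$
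So $|\bar\partial\Psi|/|\partial\Psi|$ tends to zero uniformly with $\kappa$. For small $\kappa$, then, $W$ is a submanifold whose tangent spaces are close to $J$-complex subspaces. This proves the claim.

The two ends of $W$ lie in $\{z_2=0\}$ and $\{z_1=0\}$, where $\Omega$ is exactly (\ref{free}). Gluing the four corners to the four intervals gives a compact, connected symplectic $6$-manifold $M$ with a semifree symplectic action of $T$. The fixed set consists of four copies of $\Sigma$, each with normal weights $(1,-1)$. A Hamiltonian would have no maximum, so the action is not Hamiltonian.

\medskip\noindent
{\bf Step 4.} \emph{Lifting the circle action.} The projection to $B$ and the function $t$ define the orbit map $M\to B\times S^1$. It is a principal $T$-bundle away from four equally spaced copies of $\Sigma$. Near each copy it is, after rescaling, the fiberwise Hopf map $\mathcal V\to\mathfrak{su}(\mathcal V)$, where $\mathcal V=(\cL_1\oplus\overline{\cL}_2)|_\Sigma$.

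Let $\upsilon$ generate the action of Step 2, with period $1$. By uniqueness of tubular neighborhoods, we may conjugate this action so that it is orthogonal on the fibers of $\mathfrak{su}(\mathcal V)$ near $\Sigma$. There $\upsilon$ lifts, through the double cover $SU(2)\to SO(3)$, to a linear vector field on $\mathcal V$ with period $2$. Extend this to a $T$-invariant lift $\tilde\upsilon$ on all of $M$ by a partition of unity.

The time-$2$ flow of $\tilde\upsilon$ covers the identity. It is thus given by a $\upsilon$-invariant function $B\times S^1\to T$, equal to $1$ near the four surfaces. Over the fixed loop of Step 2 the field $\tilde\upsilon$ is vertical, so this function has degree zero on the loop. Hence it equals $\exp(2\phi\xi)$ for a real function $\phi$, which is $\upsilon$-invariant and locally constant near the four surfaces. The field $\tilde\upsilon-\phi\xi$ is smooth and $T$-invariant, and its time-$2$ flow is the identity. Together with $\xi$ it generates an action of a $2$-torus with two-dimensional generic orbits. Dividing by the finite kernel gives the required extension. \qed

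\subsection*{Further examples}

\begin{example}
The product of the manifold of Theorem \ref{counter} with $(S^2)^{n-3}$ has a non-Hamiltonian action of complexity two with fixed points, and a smooth extension of rank one. So rank one does not imply (i) for any $n\ge3$.
\end{example}

\begin{example}\label{sharpa}
Multiply McDuff's example \cite{Mc}, or Karshon's example \cite{Ka}, by a symplectic torus of dimension $2c-4$. The circle action has complexity $c$. Adding the translations of the torus gives $\dim G\cdot x=\dim T\cdot x+2c-4$ everywhere. The first action is not Hamiltonian, and the second violates log-concavity. So $2c-3$ cannot be lowered in Theorem \ref{general}(a).
\end{example}

\begin{example}\label{sharpb}
Let $c\ge3$. Cut (\ref{free}), with $u(t)=t$, at $t=\pm\delta$. This gives a Hamiltonian circle action on the sphere bundle of $\cL\oplus\R$ over $B$, as in \cite{Lin}. Its Duistermaat--Heckman function is proportional to $[\omega_0]^2+2t^2$, so it is not log-concave. Multiply by a symplectic torus $\mathbb T^{2c-4}$.

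By Step 1, $B\times\mathbb T^{2c-4}$ is diffeomorphic to $B'\times\mathbb T^{2c-4}$, and $\cL$ corresponds to a line bundle pulled back from $B'$. The manifold $B'$ is a connected sum of toric surfaces, with either orientation, so it has an effective $2$-torus action. This action lifts to line bundles because $B'$ is simply connected. We obtain a smooth extension of rank $2c-2$. So $2c-1$ cannot be lowered in Theorem \ref{general}(b), and Theorem \ref{log} is special to complexity two.
\end{example}

\section{Final Remarks}\label{final}

\subsection*{Known examples}

By Theorem \ref{six}, the non-Hamiltonian circle actions of McDuff \cite{Mc} and Tolman \cite{To} do not extend to smooth effective actions of a $3$-torus. By Theorem \ref{log}, the circle actions of Karshon \cite{Ka} and Lin \cite{Lin} that violate log-concavity commute with no other smooth circle in $\operatorname{Diff}(M)$.

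Theorems \ref{counter} and \ref{log} differ for the following reason. In the Hamiltonian case the additional circle must act on the fiber over a vertex, where four-dimensional gauge theory applies. In the non-Hamiltonian example it acts only on the $5$-manifold $B\times S^1$, which does not remember the smooth structure of $B$.

\subsection*{Higher dimensional tori}

It is natural to ask whether a smooth extension of rank two implies (i) in complexity two for all $n$. Reducing by a subtorus of codimension one in $T$ produces a circle action on a $6$-orbifold. But $G$ need not preserve the level set used in the reduction, so it need not act on this orbifold. The proof of Theorem \ref{six} therefore does not apply, and we leave the question open.

\begin{thebibliography}{99}\small
\bibitem{Ba} S. Baldridge, Seiberg--Witten vanishing theorem for $S^1$-manifolds with fixed points, arXiv:math/0201034.
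\bibitem{Ch1} W. Chen, Hurwitz-type bound, knot surgery, and smooth $S^1$-four-manifolds, arXiv:1303.0848.
\bibitem{Ch2} W. Chen, Resolving symplectic orbifolds with applications to finite group actions, arXiv:1708.09428.
\bibitem{CHS} Y. Cho, T. Hwang and D. Y. Suh, Semifree Hamiltonian circle actions on 6-dimensional symplectic manifolds with non-isolated fixed point set, arXiv:1005.0193.
\bibitem{CK} Y. Cho and M. K. Kim, Log-concavity of complexity one Hamiltonian torus actions, arXiv:1109.3115.
\bibitem{DH} J. J. Duistermaat and G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, Invent. Math. 69 (1982).
\bibitem{FS} R. Fintushel and R. Stern, Immersed spheres in 4-manifolds and the immersed Thom conjecture, Turkish J. Math. 19 (1995).
\bibitem{Fr} T. Frankel, Fixed points and torsion on K\"ahler manifolds, Ann. of Math. 70 (1959).
\bibitem{Go} L. Godinho, Blowing up symplectic orbifolds, Ann. Global Anal. Geom. 20 (2001).
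\bibitem{Gom} R. Gompf, A new construction of symplectic manifolds, Ann. of Math. 142 (1995).
\bibitem{Gr} W. Graham, Logarithmic convexity of push-forward measures, Invent. Math. 123 (1996).
\bibitem{GLS} V. Guillemin, E. Lerman and S. Sternberg, On the Kostant multiplicity formula, J. Geom. Phys. 5 (1988).
\bibitem{GS} V. Guillemin and S. Sternberg, Birational equivalence in the symplectic category, Invent. Math. 97 (1989).
\bibitem{Ha} A. Haefliger, Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es, Comment. Math. Helv. 36 (1961).
\bibitem{HPT} B. Hajduk, K. Pawa\l owski and A. Tralle, Non-symplectic smooth circle actions on symplectic manifolds, arXiv:1001.0680.
\bibitem{HK} R. Henigman and Y. Karshon, Symplectic torus actions with non-contractible orbits, arXiv:2607.21159.
\bibitem{Ka} Y. Karshon, Example of a non-log-concave Duistermaat--Heckman measure, arXiv:dg-ga/9606007.
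\bibitem{KT} Y. Karshon and S. Tolman, The moment map and line bundles over presymplectic toric manifolds, J. Differential Geom. 38 (1993).
\bibitem{Kim} M. K. Kim, Frankel's theorem in the symplectic category, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{Li1} H. Li, $\pi_1$ of Hamiltonian $S^1$ manifolds, arXiv:math/0203075.
\bibitem{Li2} H. Li, The fundamental group of symplectic manifolds with Hamiltonian Lie group actions, arXiv:math/0605133.
\bibitem{Lin} Y. Lin, The log-concavity conjecture for the Duistermaat--Heckman measure revisited, arXiv:math/0703297.
\bibitem{LP} Y. Lin and \'A. Pelayo, Log-concavity and symplectic flows, arXiv:1207.1335.
\bibitem{MP} M. Masuda and T. Panov, On the cohomology of torus manifolds, Osaka J. Math. 43 (2006).
\bibitem{Mc} D. McDuff, The moment map for circle actions on symplectic manifolds, J. Geom. Phys. 5 (1988).
\bibitem{MS} E. Meinrenken and R. Sjamaar, Singular reduction and quantization, Topology 38 (1999).
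\bibitem{Ta1} C. H. Taubes, The Seiberg--Witten invariants and symplectic forms, Math. Res. Lett. 1 (1994).
\bibitem{Ta2} C. H. Taubes, SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves, J. Amer. Math. Soc. 9 (1996).
\bibitem{To} S. Tolman, Non-Hamiltonian actions with isolated fixed points, arXiv:1510.02829.
\bibitem{W1} C. T. C. Wall, On simply-connected 4-manifolds, J. London Math. Soc. 39 (1964).
\bibitem{W2} C. T. C. Wall, Diffeomorphisms of 4-manifolds, J. London Math. Soc. 39 (1964).
\end{thebibliography}

\end{document}
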